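\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ins}{\mathsf{insert}}
\newcommand{\del}{\mathsf{delete}}
\newcommand{\query}{\mathsf{query}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\tot}{\mathsf{sum}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}
\title{A Space-Efficient Dynamic Filter Without a Spare}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dynamic filter represents a set of at most $n$ elements under
insertions and deletions, and answers membership queries with false
positive probability at most $\eps$. Bercea and Even proved that
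$(1+o(1))\cdot n\log(1/\eps)+O(n)$ bits suffice for worst-case
constant time operations, with high probability. We give a short,
self-contained proof of their theorem for the whole range of $\eps$.
When $\log(1/\eps)$ is at most about $\log^{1/3}n$, which includes the
main case of their paper, the filter is an array of bins, and a bin is
two integers: a count and a sum of random weights. A crowded bin
answers ``yes'' to every query and recovers by itself as elements are
deleted. For smaller $\eps$, there is enough room to give every bin an
index of worst-case size. Neither case needs a second-level structure
for excess elements, and the analysis rests on the Chernoff bound and
the union bound.
\end{abstract}

\section{Introduction}
We study data structures that maintain a set $S$ of at most $n$
elements from a universe $\UU$. A \emph{dictionary} answers membership
queries exactly. A \emph{filter} must accept every $x\in S$, but may
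accept any given $x\notin S$ with probability up to $\eps$, in which
case a \emph{false positive} occurs. The structure is \emph{dynamic}
if elements can be both inserted and deleted.

Over a large universe, a filter needs about $n\log(1/\eps)$
bits~\cite{CFG78},\footnote{Logarithms are to base $2$.} and a dynamic
filter needs $\Omega(n)$ bits more~\cite{LP10,KW24}. A filter is
therefore called \emph{space-efficient} if it occupies
$(1+o(1))\cdot n\log(1/\eps)+O(n)$ bits. Bercea and Even~\cite{BE20}
showed that a space-efficient dynamic filter can perform each
operation in worst-case constant time, with high probability.

\medskip\noindent\textbf{The Spare.}
The usual design hashes each element to a short fingerprint and stores
the multiset of fingerprints~\cite{CFG78,PPR05}. For constant time,
the fingerprints are spread over bins that fit in $O(1)$ words. For
space-efficiency, a bin has little more room than its expected load.
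Some bins then fill up, and the excess goes to a second data
structure, the \emph{spare}.

Much of the proof in~\cite{BE20} concerns the spare. It is assembled
from a constant time dictionary and a dynamic retrieval structure. Its
contents depend on the history of the operations, so bounding its size
involves dependent events. That bound is in turn transferred to
explicit hash functions by means of pseudorandom permutations and
highly independent hashing. Finally, small values of $\eps$ are
handled by invoking the retrieval structure of Demaine et
al.~\cite{DMPP06}.

\subsection{Our Contributions}
We give a proof of the theorem of Bercea and Even that needs none of
these components. \emph{Overflow} means that an insertion does not fit
in the allocated space.

\begin{theorem}[{\cite[Theorem 1]{BE20}}]\label{thm:main}
Fix a positive integer $c$, and let $u\le n^c$ and $n/u\le\eps<1$.
There is a dynamic filter for sets of at most $n$ elements from
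$\UU=[u]$ such that, for every sequence of at most $n^c$ operations:
(1)~The probability of an overflow is at most $n^{-c}$. (2)~In the
absence of an overflow, each insertion, deletion, and query takes
constant time. (3)~The filter occupies
$(1+o(1))\cdot n\log(1/\eps)+O(n)$ bits, including its hash function
and tables. (4)~Each query is a false positive with probability at
most $\eps$.
\end{theorem}

The proof starts from the observation that a filter can afford to
answer ``yes'' throughout a crowded bin, provided that the bin of a
given query is crowded with probability $O(\eps)$. The obstacle is
deletions: a bin that has discarded fingerprints cannot restore them
when its load drops. We therefore keep only the number of fingerprints
in a bin and a \emph{sum} of random weights assigned to them. Updates
are additions and subtractions, so an earlier period of crowding
leaves no trace. In a bin that is not crowded, a query asks whether
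the stored sum can be written using the weight of the queried
fingerprint. This takes one table lookup, and a union bound shows that
the answer is rarely wrong.

This construction works until $\log(1/\eps)$ reaches about
$\log^{1/3}n$, well past the threshold $O(\log\log n)$
of~\cite{BE20}. The extra range is what simplifies the remaining case.
There we may waste $O(\log^{1/4}n)$ bits per element, which pays for
an index in every bin that is large enough for the maximum load.

\subsection{Our Model}
\noindent\textbf{Memory Access Model.}
We use the word RAM with words of $\Theta(\log n)$ bits and the usual
arithmetic, Boolean, and shift instructions. Lookup tables are built
at initialization and are charged to the space of the filter.

\medskip\noindent\textbf{Success Probability.}
The sequence of operations is fixed independently of the random
choices of the filter. As in~\cite{BE20}, the designer chooses the
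exponent $c$, so the universe size, the sequence length, and the
inverse failure probability may be any prescribed polynomials. The
choice of $c$ affects the $o(1)$ term and the constant in the running
time, but not the $O(n)$ term. After an overflow, the filter ignores
updates and answers ``yes'' to all queries. These answers are counted
in part~(4).

\medskip\noindent\textbf{Hash Functions.}
We do not assume access to random functions. The filter stores a
polynomial of constant degree and $o(n)$ further random bits.

\subsection{Related Work}
\noindent\textbf{Filters.}
The space-efficient filter of Pagh et al.~\cite{PPR05} has amortized
expected update time, and that of Arbitman et al.~\cite{ANS10} has
worst-case guarantees but no deletions. Theorem~\ref{thm:main} also
follows from the multiset dictionary of Bercea and Even~\cite{BE20b},
which combines a spare with variable-length counters. Bercea et
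al.~\cite{BEED25} reduce the number of accesses to modifiable memory
when $1/\eps\le\polylog n$.

Two other constructions achieve sharper space bounds than ours, by
heavier methods. Bender et al.~\cite{BFK22} derive from their optimal
hash tables a constant time filter with
$n\log(1/\eps)+n\log e+o(n)$ bits for a wide range of $\eps=o(1)$.
This space is optimal~\cite{KLZ25}. For $1/\eps\le\polylog n$,
Blelloch et al.~\cite{BHK26} store the multiplicities of the
fingerprints in a dynamic entropy-encoded array. That reduction is
short, but the array relies on word-packed B-trees and on the
allocation of variable-size blocks.

\medskip\noindent\textbf{Sums of Weights.}
The closest precursor of our first construction is the
variable-increment counting Bloom filter of Rottenstreich, Kanizo, and
Keslassy~\cite{RKK14}. In its $B_h$ variant, a cell holds a count and
a sum of increments, and the sum is consulted only if the count is
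small. We borrow this cell. Their filter sends an element to several
cells and takes the increments from a $B_h$ sequence, so that short
sums are distinct. We send an element to one cell, make the threshold
slightly larger than a growing mean load, and choose the increments at
random. To our knowledge, it has not been observed that this gives a
space-efficient filter. The ability of a linear sketch to recover from
an overload is familiar from set reconciliation and straggler
identification~\cite{MTZ03,EG11}.

\medskip\noindent\textbf{Dictionaries and Hashing.}
Our second construction combines known ingredients. Short pointers
into arrays of polylogarithmic size are common in succinct
dictionaries~\cite{RR03,DMPP06}. Our index is a variant of the
Patricia trie~\cite{Mor68} packed into a word, an idea found
in~\cite{AFK84,PT14}; related indexes route queries
in~\cite{BFG18,LYY20,BFK22}. The hash function is of the type
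introduced by Dietzfelbinger and Meyer auf der Heide~\cite{DM90}. We
prove all the properties of these ingredients that we use.

\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:reduce}
lists the properties required of the fingerprints. The dense case is
treated in Section~\ref{sec:dense}, the hash function in
Section~\ref{sec:hash}, and the sparse case in
Section~\ref{sec:sparse}. Section~\ref{sec:proof} concludes the proof
of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\noindent\textbf{Notation.}
Let $[k]\triangleq\{0,\ldots,k-1\}$, and let $\oplus$ denote bitwise
exclusive-or. We assume that $n$ is sufficiently large in terms of
$c$. All asymptotic bounds are uniform in $\eps$. Set
\[
\lambda\triangleq\log n,\qquad
r\triangleq\lceil\log(1/\eps)\rceil+2,\qquad
\ell\triangleq\lceil\lambda\rceil+r .
\]
Thus $2^{-r}\le\eps/4$. Since $\eps\ge n^{1-c}$, we have
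$\ell=O(\lambda)$.

\medskip\noindent\textbf{Operations.}
The set $S$ starts empty and always has at most $n$ elements. As
usual, $\ins(x)$ is issued only if $x\notin S$, and $\del(x)$ only if
$x\in S$. Small space is impossible without these
conventions~\cite{AE24}.

\medskip\noindent\textbf{Chernoff Bounds.}
Let $Y$ be a sum of independent random variables with values in
$[0,d]$, and suppose that $\mathbb{E}[Y]\le\mu$. Then, for
$0<\delta\le1$ and $t\ge\mu$ (see, e.g.,~\cite{DP09}),
\begin{equation}\label{eq:chernoff}
\Pr[Y\ge(1+\delta)\mu]\le e^{-\delta^2\mu/(3d)},
\qquad
\Pr[Y\ge t]\le(e\mu/t)^{t/d}.
\end{equation}

\noindent\textbf{Dense vs.\ Sparse.}
We keep the terminology of~\cite{BE20} but move the boundary.
\begin{definition}
We are in the \emph{dense case} if $r\le\lambda^{1/3}$, and in the
\emph{sparse case} otherwise.
\end{definition}

\section{Reduction: From Elements to Fingerprints}\label{sec:reduce}
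Following Carter et al.~\cite{CFG78}, we replace $x$ by a
\emph{fingerprint} $h(x)\in\{0,1\}^\ell$. Elements are grouped by
prefixes of their fingerprints.

\begin{definition}
For $1\le b\le\lambda^2$, let $j$ be the integer for which
$\mu\triangleq n/2^j$ lies in $(b/2,b]$. The first $j$ bits of $h(x)$
are the \emph{bucket} of $x$ at \emph{scale} $b$, and the other bits
are its \emph{remainder}. We call $\mu$ the \emph{mean load}.
\end{definition}
There are $n/\mu$ buckets, and a remainder has
$\ell-j\le r+1+\log\mu$ bits. We use the parameters
\[
d\triangleq 8c+8,\qquad
\eta\triangleq n^{1-d/4}=n^{-2c-1},\qquad
\delta\triangleq\lambda^{-1/20},\qquad
K\triangleq d+\left\lceil\frac{2d^2\lambda}{\log\lambda}\right\rceil .
\]
The following lemma, proved in Section~\ref{sec:hash}, is all that we
need to know about $h$.

\begin{lemma}\label{lem:hash}
There is a random function $h:\UU\to\{0,1\}^\ell$, stored in $o(n)$
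bits and evaluated in constant time, with the following properties.
Fix a set $S$ of at most $n$ elements, an element $y\notin S$, and a
scale $b$ with mean load $\mu$. Let $X$ be the number of elements of
$S$ in the bucket of $y$. Then:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Pr[h(y)\in h(S)]\le2^{-r}$.
\item $\Pr[X\ge(1+\delta)\mu+d]\le\eta+e^{-\delta^2\mu/(3d)}$.
\item If $b\le\lambda^{3/4}$, then $\Pr[X\ge K]\le2\eta$.
\end{enumerate}
\end{lemma}

\section{Dynamic Filter via Sums (Dense Case)}\label{sec:dense}
In this section $r\le\lambda^{1/3}$. The \emph{bins} are the buckets
at scale $\lambda^{1/2}$. Let $\mu$ be their mean load. We regard the
remainder of $x$ as a number $\rho(x)\in[R]$, where $R\le2^{r+1}\mu$.

\paragraph*{Parametrization.}
Set
\[
k\triangleq\lceil(1+\delta)\mu\rceil+d=(1+o(1))\mu,
\qquad
Q\triangleq2^{(r+3)k+r}.
\]
Note that $\log Q=O(\lambda^{5/6})$, so $Q=n^{o(1)}$. The choice of
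$Q$ comes from the number of multisets of cardinality at most $k$ over
$[R]$, which is
\begin{equation}\label{eq:count}
\binom{R+k}{k}\le\Bigl(e\bigl(1+R/k\bigr)\Bigr)^k
\le\bigl(e(1+2^{r+1})\bigr)^k\le2^{(r+3)k}=2^{-r}Q .
\end{equation}

\subsection{The Bins}
Each $a\in[R]$ receives a \emph{weight} $\wt(a)\in[Q]$, chosen
uniformly and independently of $h$ and of the other weights. A bin
stores two integers:
\begin{itemize}[nosep]
\item $\cnt$, the number of elements of $S$ in the bin, and
\item $\tot$, the sum of $\wt(\rho(x))$ over these elements $x$.
\end{itemize}
We allocate room for $\cnt\le K$ and $\tot<KQ$.

Let $W\subseteq[kQ]$ be the set of all sums of at most $k$ weights,
where repetitions and the empty sum are allowed. All bins share the
table of weights and a bitmap of $W$. Both have $n^{o(1)}$ bits, and
neither changes after initialization.

\subsection{Functionality}
An operation on $x$ accesses only the bin of $x$.
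\begin{itemize}
\item $\ins(x)$ adds $1$ to $\cnt$ and $\wt(\rho(x))$ to $\tot$. It
overflows if $\cnt$ already equals $K$.
\item $\del(x)$ subtracts $1$ from $\cnt$ and $\wt(\rho(x))$ from
$\tot$.
\item $\query(x)$ answers ``yes'' if and only if $\cnt\ge k$ or
$\tot-\wt(\rho(x))\in W$.
\end{itemize}

\subsection{Analysis}
\begin{claim}\label{clm:dense}
The filter occupies $(1+o(1))\cdot n(r+3)$ bits, takes constant time
per operation, and has no false negatives. A given insertion causes
the first overflow with probability at most $2\eta$. The probability
that a given query is a false positive and precedes any overflow is at
most $3\cdot2^{-r}$.
\end{claim}
\begin{proof}
A bin has $\log Q+O(\log K)=(r+3)k+r+O(\log\lambda)$ bits, so it fits
in $O(1)$ words and operations take constant time. There are $n/\mu$
bins. Since $k=(1+o(1))\mu$ and $r+\log\lambda=o(\mu)$, the space
bound follows. The overflow bound is Lemma~\ref{lem:hash}(c), applied
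to the inserted element and the set just before the insertion.

Consider $\query(y)$, and let $a=\rho(y)$. If $y\in S$ and $\cnt<k$,
then $\tot-\wt(a)$ is a sum of $\cnt-1$ weights and hence lies in $W$.
So there are no false negatives. If $y\notin S$, then a ``yes''
requires one of three events, each of probability at most $2^{-r}$.
\begin{enumerate}[label=(\roman*)]
\item \emph{$h(y)\in h(S)$.} This is Lemma~\ref{lem:hash}(a).
\item \emph{$\cnt\ge k$.} We have $\delta^2\mu\ge\lambda^{2/5}/2$ and
$r\le\lambda^{1/3}$, so the bound of Lemma~\ref{lem:hash}(b) is at
most $2^{-r}$.
\item \emph{$h(y)\notin h(S)$ and $\tot-\wt(a)\in W$.} Fix $h$ with
$h(y)\notin h(S)$, and fix all weights other than $\wt(a)$. No element
of $S$ in the bin has remainder $a$, so $\tot$ is now fixed. The event
says that
\[
\tot=\wt(a)+\sum_{a'\in A}\wt(a')
\]
for some multiset $A$ over $[R]$ of cardinality at most $k$. For each
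$A$, the right-hand side is strictly increasing in $\wt(a)$, so
equality has probability at most $1/Q$. A union bound
and~\eqref{eq:count} give $2^{-r}$.\qedhere
\end{enumerate}
\end{proof}

\section{Succinct Hash Functions}\label{sec:hash}
We now prove Lemma~\ref{lem:hash}. Let
\[
x\mapsto(g(x),f(x))\in\{0,1\}^{\lceil\lambda/2\rceil}\times\{0,1\}^\ell
\]
be a $(d+1)$-wise independent function with uniform values. Let $T$ be
a table of $2^{\lceil\lambda/2\rceil}$ independent uniform $\ell$-bit
strings, chosen independently of $(g,f)$. In the manner
of~\cite{DM90}, define
\[
h(x)\triangleq f(x)\oplus T[g(x)] .
\]
For $(g,f)$ we truncate the value of a random polynomial of degree at
most $d$ over a field of size $2^{\Theta(\lambda)}$. Field
multiplication is bilinear over $\mathbb{F}_2$. If the operands are
cut into blocks of at most $\lambda/4$ bits, their product is thus the
exclusive-or of $O(1)$ table entries, one for each pair of blocks.
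Hence $h$ takes constant time and $O(\sqrt n\,\lambda)$ bits.

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
For $x\ne y$, the string $f(x)\oplus f(y)$ is uniform and independent
of $(g(x),g(y),T)$. Hence $\Pr[h(x)=h(y)]=2^{-\ell}$, and a union
bound over $S$ gives~(a).

Let $j$ be the prefix length at scale $b$, so that
$2^j\ge n/\lambda^2\ge n^{3/4}$. Call $(g,f)$ \emph{bad} if some $d+1$
elements of $S$ agree both on $g$ and on the first $j$ bits of $f$.
This has probability at most
$n^{d+1}(n^{-1/2}\cdot n^{-3/4})^d=\eta$.

Fix a pair $(g,f)$ that is not bad, and fix $T[g(y)]$. This determines
the bucket of $y$. Let $X_i$ count the elements $x\in S$ in this
bucket with $g(x)=i$. They agree on the first $j$ bits of $f$, so
$X_i\le d$. For $i\ne g(y)$, the variable $X_i$ depends only on
$T[i]$, and each $x$ with $g(x)=i$ is counted with probability
$2^{-j}$. Therefore $X\le d+Y$, where $Y=\sum_{i\ne g(y)}X_i$ is a sum
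of independent variables in $[0,d]$ with $\mathbb{E}[Y]\le\mu$.

The first bound in~\eqref{eq:chernoff} now gives~(b). For~(c), use the
second bound with $t=K-d$. As $\mu\le\lambda^{3/4}$, we have
$e\mu/t\le\lambda^{-1/5}$, and so
\[
\Pr[Y\ge t]\le\bigl(\lambda^{-1/5}\bigr)^{2d\lambda/\log\lambda}
=n^{-2d/5}\le\eta .\qedhere
\]
\end{proof}

\section{Dynamic Filter via Small Trees (Sparse Case)}\label{sec:sparse}
In this section $r>\lambda^{1/3}$, and we store the multiset of
fingerprints exactly. The \emph{pools} are the buckets at scale
$\lambda^2$, and the \emph{bins} are now the buckets at scale
$\lambda^{3/4}$. Every bin lies within one pool. Pools hold the
fingerprints, and bins hold the indexes that locate them.

\paragraph*{Parametrization.}
Let $\mu$ be the mean load of a pool, and set
\[
P\triangleq\lceil(1+\delta)\mu\rceil+d,
\qquad
\kappa\triangleq\left\lfloor\frac{\lambda}{24\log\lambda}\right\rfloor .
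\]
A pool is an array of $P$ \emph{slots}, with the free slots kept in a
linked list. An occupied slot holds one fingerprint and its
multiplicity, which is at most $K$. The prefix that names the pool is
omitted, so a slot has $r+O(\log\lambda)$ bits.

\subsection{The Trees}
\begin{lemma}\label{lem:tree}
A set of at most $\kappa$ distinct fingerprints, stored in slots of
one pool, has an index of at most $\lambda/4$ bits that supports the
following in constant time: find the slot of a given fingerprint or
report that it is absent, add a fingerprint with its slot, remove a
fingerprint, and report the size of the set. All indexes share tables
of $o(n)$ bits.
\end{lemma}
\begin{proof}
The index is a binary decision tree with one leaf per fingerprint. An
internal node is labeled by a bit position, and a leaf by a slot
number. A string $z\in\{0,1\}^\ell$ descends from the root, turning
left or right according to its bit in the position named by the
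current node. The invariant is that every indexed fingerprint reaches
its own leaf.

To find $z$, compare it with the fingerprint $z'$ whose leaf it
reaches. To add $z\ne z'$, replace that leaf by a node that tests a
position where $z$ and $z'$ differ, with the leaves of $z$ and $z'$ as
its children. To remove $z$, delete its leaf and replace the parent by
the sibling subtree. Both updates preserve the invariant. Adding to an
empty tree and removing the last leaf are trivial.

Encode the tree by listing its nodes in preorder. There are fewer than
$2\kappa$ nodes. Since $\ell,P=O(\lambda^2)$, the type and label of a
node take at most $3\log\lambda$ bits. The code thus has at most
$\lambda/4$ bits.

To perform the descent in constant time, cut $z$ into $O(1)$ blocks of
at most $\lambda/4$ bits. Given the code, a block number, and the
contents of that block, a table returns a $\kappa$-bit mask. It marks
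the leaves whose paths from the root agree with $z$ on all tests that
fall in the block. The bitwise \textsc{and} of these masks marks
exactly the leaf that $z$ reaches. Another table returns the position
of a $1$ in a string of at most $\lambda/4$ bits. It yields the number
of this leaf and, when applied to the blocks of $z\oplus z'$, a
position where $z$ and $z'$ differ. Reading a label, counting the
leaves, and rewriting the tree are functions of the code and
$O(\log\lambda)$ more bits, so they too are single lookups. Every
table has $O(\sqrt n)$ entries of $O(\lambda)$ bits.
\end{proof}

\subsection{Functionality}
Each bin has $\lceil K/\kappa\rceil=O(1)$ trees. Every distinct
fingerprint in the bin occupies one slot of the pool and is indexed by
one of these trees. An operation on $x$ first searches for $h(x)$ in
all the trees of its bin.
\begin{itemize}
\item $\query(x)$ answers ``yes'' if and only if $h(x)$ is found.
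\item $\ins(x)$ increments the multiplicity if $h(x)$ is found.
Otherwise, it writes $h(x)$ with multiplicity $1$ in a free slot and
adds it to a tree of the bin that has fewer than $\kappa$ leaves. It
overflows if the multiplicity would exceed $K$, or if the slot or tree
that it needs does not exist.
\item $\del(x)$ decrements the multiplicity. If the result is $0$, it
removes $h(x)$ from its tree and frees the slot.
\end{itemize}

\subsection{Analysis}
\begin{claim}\label{clm:sparse}
The filter occupies $(1+o(1))\cdot nr$ bits, takes constant time per
operation, and has no false negatives. A given insertion causes the
first overflow with probability at most $4\eta$. The probability that
a given query is a false positive and precedes any overflow is at most
$2^{-r}$.
\end{claim}
\begin{proof}
There are $(n/\mu)P=(1+o(1))n$ slots of $r+O(\log\lambda)$ bits each,
including the free lists. There are $O(n/\lambda^{3/4})$ bins of
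$O(\lambda)$ bits each, for a total of $O(n\lambda^{1/4})$ bits. As
$r>\lambda^{1/3}$, the space bound follows. The time bound follows
from Lemma~\ref{lem:tree}. Until an overflow, $\query(y)$ answers
``yes'' exactly when $h(y)\in h(S)$. So there are no false negatives,
and Lemma~\ref{lem:hash}(a) bounds the false positives.

If $\ins(y)$ causes the first overflow, then the bin of $y$ already
contains at least $K$ elements of $S$, or its pool contains at least
$P$. The first event has probability at most $2\eta$ by
Lemma~\ref{lem:hash}(c). So does the second by
Lemma~\ref{lem:hash}(b), because $\delta^2\mu\ge\lambda^{19/10}/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Use the filter of Claim~\ref{clm:dense} in the dense case and that of
Claim~\ref{clm:sparse} in the sparse case. A union bound over at most
$n^c$ operations bounds the overflow probability by
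$4\eta n^c\le n^{-c}$, which is~(1). Both claims give~(2). Since
$r\le\log(1/\eps)+3$, the space is at most
$(1+o(1))\cdot n(\log(1/\eps)+6)$ bits, which is~(3). Finally,
$\eps\ge n^{1-c}$, so a query is a false positive with probability at
most
\[
3\cdot2^{-r}+n^{-c}\le\frac{3\eps}{4}+\frac{\eps}{n}\le\eps ,
\]
which is~(4).\qed

\medskip\noindent\textbf{Remark.}
In the dense case, overflow can be eliminated altogether. Define the
pools and $P$ as in Section~\ref{sec:sparse}, and store only the exact
number of elements in each pool, using $O(n/\lambda)$ bits in all. In
each bin, maintain $\cnt$ modulo $P$ and $\tot$ modulo $PQ$. Answer
``yes'' if the pool of the query has at least $P$ elements. Otherwise,
the two residues equal the true values, and the query proceeds as
before. The new rule adds at most $2\eta\le\eps/4$ to the false
positive probability. The resulting filter meets guarantees (2)--(4)
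on sequences of any length, and its state is determined by the current
set and the initial random choices.

\end{document}
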